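\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,cite,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\title{Non-Ergodicity of Nos\'e--Hoover Chains of Arbitrary Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent Nos\'e--Hoover chains were introduced to repair the lack of ergodicity of the Nos\'e--Hoover thermostat, and they are a standard tool of molecular dynamics. Whether a long enough chain is ergodic has been examined only numerically, even for the harmonic oscillator. We prove that no chain length guarantees ergodicity. For every length, and for all thermostat masses in an unbounded open region in which they are widely separated, invariant tori carry all but an arbitrarily small part of the Gibbs measure. This holds for any number of degrees of freedom, for non-resonant harmonic systems at every temperature and for anharmonic ones at low temperature. On these tori, the total energy is sampled with an error that decays exponentially with the chain length, while its partition among the modes stays frozen for all times.
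\end{abstract}

\section{Introduction}
Deterministic thermostats compute canonical averages as time averages along a single trajectory. The thermostat of Nos\'e and Hoover \cite{Nose,Hoover} does so by adding a friction whose coefficient responds to the kinetic energy. The method is exact only if the flow is ergodic, and simulations soon showed that this fails for the harmonic oscillator \cite{Hoover,Posch}. Martyna, Klein and Tuckerman \cite{MKT} proposed to thermostat the friction coefficient as well, and to repeat this step several times. The resulting Nos\'e--Hoover chains remain a common remedy \cite{Leimkuhler,Watanabe}. This leaves a basic problem: does a sufficiently long chain make the dynamics ergodic?

Symmetries can obstruct ergodicity through conservation laws \cite{Tuckerman}. In their absence, the available evidence on chains is numerical. For the harmonic oscillator with two thermostats, Legoll, Luskin and Moeckel \cite{LLM07} observed non-ergodic behavior for large thermostat masses and apparently ergodic behavior for moderate ones. Patra and Bhattacharya \cite{PB} reported deviations from the Gibbs measure, whereas the computations in \cite{PSHH} support ergodicity for unit masses.

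To our knowledge, all rigorous constructions of invariant tori concern a single thermostat. Non-ergodicity for a large thermostat mass was proved for the harmonic oscillator in \cite{LLM07} and for other one-degree-of-freedom systems in \cite{LLM09}. Butler treated a wider class of single thermostats \cite{Butler20} and multi-dimensional integrable systems \cite{Butler22}; see \cite{SL} for a recent variant. These constructions use planar twist maps or the Hamiltonian form of a single thermostat. Neither is available for a chain.

Our averaging step is related to the Melnikov analysis of Cenedese and Haller \cite{CH1,CH2}. They describe a weakly damped mechanical system through two quantities evaluated on its conservative periodic orbits: the work of the non-conservative forces, and the volume contraction of each mode. For damping proportional to the mass matrix, they find that all modes contract at the same rate. A thermostat is a damping of exactly this type, so to leading order it acts on a single scalar amplitude. This amplitude and the friction coefficient form a new conservative oscillator, as found in \cite{LLM07,LLM09}. The next thermostat is a mass-proportional damping for the new oscillator, so the analysis can be repeated along the whole chain.

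We show that this repetition never breaks down, that the frequencies it produces are non-degenerate, and that the resulting tori persist in the full system. We then determine what a trajectory on such a torus samples, and we apply the results to the harmonic oscillator and to a Fermi--Pasta--Ulam lattice. The method needs widely separated thermostat masses. It does not decide the case in which several masses are equal.

\section{Setup}
\label{sec:setup}
Let $q,p\in\R^n$, $n\geq1$, be the positions and momenta of a system with constant, positive definite mass matrix $M$ and potential $V$. The Nos\'e--Hoover chain of length $m\geq 1$, with temperature $T>0$ and thermostat masses $Q_1,\dots,Q_m>0$, is
\begin{equation}
\label{eq:NHC}
\begin{aligned}
\dot q&=M^{-1}p, & Q_1\dot\xi_1&=p\cdot M^{-1}p-nT-Q_1\xi_1\xi_2,\\
\dot p&=-DV(q)-\xi_1p,\quad & Q_j\dot\xi_j&=Q_{j-1}\xi_{j-1}^2-T-Q_j\xi_j\xi_{j+1},\quad 2\leq j\leq m,
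\end{aligned}
\end{equation}
where $\xi_{m+1}=0$. We take $V$ real-analytic, with $V(0)=0$, $D^2V(0)$ positive definite, $\inf_{|q|\geq R}V>0$ for each $R>0$, and $e^{-V}$ integrable. The flow is complete. For $T\leq1$, or for any $T$ if $V$ is quadratic, it preserves the Gibbs probability measure $\mu$ with density proportional to
\[
\exp\Big[-\frac1T\Big(\frac12p\cdot M^{-1}p+V(q)+\frac12\sum_jQ_j\xi_j^2\Big)\Big].
\]
The chain is ergodic if every invariant set has $\mu$-measure $0$ or $1$.

We pass to mass-normalized modal coordinates, divide them by $\sqrt T$, and set
\[
\omega_j=\sqrt{T/Q_j},\qquad x_j=\xi_j/\omega_j,\qquad \omega_0=1,\qquad\omega_j=0\ \text{ for } j>m .
\]
With $\nu=(\nu_1,\dots,\nu_n)$ denoting the linearized frequencies, system \eqref{eq:NHC} becomes
\begin{equation}
\label{eq:sys}
\begin{aligned}
\dot q_i&=p_i, & \dot x_1&=\omega_1(|p|^2-n)-\omega_2x_2x_1,\\
\dot p_i&=-\nu_i^2q_i-\partial_{q_i}U-\omega_1x_1p_i,\quad & \dot x_j&=\omega_j(x_{j-1}^2-1)-\omega_{j+1}x_{j+1}x_j .
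\end{aligned}
\end{equation}
Here $U=\sum_{k\geq3}T^{k/2-1}V_k(q)$, where $V_k$ is the Taylor term of $V$ of degree $k$. System \eqref{eq:sys} is reversible under $S(q,p,x)=(q,-p,-x)$. We write $\mu_0$ for the Gaussian Gibbs measure corresponding to $U=0$. By Laplace's method, $\mu\to\mu_0$ in total variation as $T\to0$.

The modal energies $e_i$, phases $\varphi_i$, total harmonic energy $I_0$ and energy fractions $r_i$ are defined by
\[
\nu_iq_i=\sqrt{2e_i}\cos\varphi_i,\qquad p_i=-\sqrt{2e_i}\sin\varphi_i,\qquad I_0=\sum_ie_i,\qquad r_i=e_i/I_0 .
\]
Almost everywhere, $r$ lies in the open simplex $\Delta=\{r_i>0,\ \sum r_i=1\}$, which we identify with an open subset of $\R^{n-1}$. For $n=1$, it is a point.

\section{The Melnikov function of a thermostat and its iteration}
\label{sec:mel}
In this section, we construct the conservative limit of the chain. It consists of oscillators of the following type.
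\begin{definition}
A well is a real-analytic function $W:\R\to\R$ with $W''>0$ that attains the minimum value $0$.
\end{definition}
For a well $W$ and a damping coefficient $\xi$, consider
\begin{equation}
\label{eq:osc}
\dot\sigma=-x,\qquad \dot x=W'(\sigma)-\xi x,\qquad H(\sigma,x)=\tfrac12x^2+W(\sigma).
\end{equation}
For $\xi=0$, each level $H=E>0$ is a periodic orbit. Let $2\pi I(E)$ be the area it encloses, let $h$ be the inverse function of $I$, and let $\lambda=1/I'$ be the frequency. These functions are analytic on $[0,\infty)$, and $\lambda>0$. We measure the angle $\theta$ conjugate to $I$ from the right turning point, so that $x\mapsto-x$ becomes $\theta\mapsto-\theta$. Averages over an angle are denoted by $\langle\cdot\rangle$.

The Melnikov function of \cite{CH1,CH2} is the work of the damping along a conservative orbit. For system \eqref{eq:osc}, it equals $-\xi\oint x^2dt=-2\pi\xi I(E)$. Therefore
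\begin{equation}
\label{eq:mel}
\langle\dot I\rangle=-\xi I,\qquad \kappa(E):=\langle x^2\rangle=\frac{I(E)}{I'(E)} .
\end{equation}
The contraction rate is $\xi$ whatever the well and the amplitude, in agreement with Proposition 4.4 of \cite{CH2}. If $\xi$ is a thermostat variable, it is driven on average by $\kappa-1$. The pair $(\log I,\xi)$ then obeys equations of the form \eqref{eq:osc} with a new potential, as in \cite{LLM09}. The next proposition allows us to iterate this step.

\begin{proposition}
\label{prop:well}
If $W$ is a well, then $\kappa'\geq1/2$ and $E/2\leq\kappa(E)\leq2E$. Moreover, for a suitable constant, $W^+(\sigma)=h(e^\sigma)-\sigma+\mathrm{const}$ is a well.
\end{proposition}
\begin{proof}
Since $H$ is convex, the Brunn--Minkowski inequality applied to its sublevel sets shows that $\sqrt I$ is concave. Thus $II''\leq (I')^2/2$, which means $\kappa'\geq1/2$. The bounds on $\kappa$ follow from $\kappa(0)=0$ and $x^2\leq2E$. At $E=h(e^\sigma)$, we have $(W^+)'=\kappa-1$ and $(W^+)''=\kappa\kappa'>0$. As $\kappa-1$ changes sign, $W^+$ attains its minimum.
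\end{proof}

For $U=0$, averaging \eqref{eq:sys} over $\varphi$ gives $\dot e_i=-\omega_1x_1e_i$ for every $i$, and $\langle|p|^2\rangle=I_0$. Hence $r$ is constant in the averaged system, and $(\log I_0,x_1)$ moves in the first of the wells
\[
W_1(\sigma)=e^\sigma-n\sigma+\mathrm{const},\qquad W_{j+1}=W_j^+ .
\]
We denote the quantities attached to $W_j$ by $H_j,I_j,h_j,\lambda_j,\kappa_j,\theta_j$, and put $I_0(E)=h_0(E)=E$. The symbol $I_j$ also denotes the action as a coordinate, and $E_j=h_j(I_j)$.

Make the successive substitutions $(\log I_{j-1},x_j)\mapsto(\theta_j,I_j)$ for $j=1,\dots,m$. They parametrize an open set of full measure in phase space by an analytic diffeomorphism
\[
\mathcal T_0(\vartheta,y),\qquad \vartheta=(\varphi,\theta_1,\dots,\theta_m)\in\T^d,\quad y=(r,I_m)\in\Delta\times(0,\infty),\quad d=n+m .
\]
The measure $I_0^{n-1}e^{-I_0}dI_0$ is proportional to $e^{-W_1}d\sigma$, and $e^{-h_j(I_j)}dI_j$ is proportional to $e^{-W_{j+1}}d\sigma$. After $\ell\geq1$ substitutions, $\mu_0$ therefore has the angle-independent density
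\begin{equation}
\label{eq:dens}
\mathrm{const}\cdot\exp\Big(-h_\ell(I_\ell)-\tfrac12\textstyle\sum_{j>\ell}x_j^2\Big).
\end{equation}

For a function $\Phi$ of $E_{j-1}$, let $(\Pi_j\Phi)(E)$ be the average of $\Phi(h_{j-1}(e^\sigma))$ over the orbit $H_j=E$. Since $\langle W_j'\rangle=0$ on each orbit, we have the balance relations
\begin{equation}
\label{eq:bal}
\Pi_1I_0=n,\qquad \Pi_j\kappa_{j-1}=1\quad(j\geq2).
\end{equation}
The mean frequency of the $j$th oscillator, in units of $\omega_j$, is the following function of $E_m$:
\[
\Omega_j=\Pi_m\cdots\Pi_{j+1}\lambda_j\quad (j<m),\qquad\Omega_m=\lambda_m .
\]
\begin{proposition}
\label{prop:indep}
The functions $1,\Omega_1,\dots,\Omega_m$ are linearly independent on $(0,\infty)$.
\end{proposition}
The proof is given in the Appendix. This non-degeneracy is the reason why no exceptional values of the masses need to be removed below.

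\section{Invariant tori and sampling}
\label{sec:main}
Our results hold under the following assumptions, in which $\alpha\geq1$ is an arbitrary fixed number and $\eps>0$ is small.
\begin{enumerate}[label=(A.\arabic*)]
\item The frequencies $\nu_1,\dots,\nu_n$ are linearly independent over the rationals.
\item The time scales are separated: $\eps^\alpha\leq\omega_j/\omega_{j-1}\leq\eps$ for $j=1,\dots,m$.
\item Either $V$ is quadratic, or $T\leq\omega_1^6$.
\end{enumerate}
Assumption (A.1) always holds for $n=1$. We impose no twist condition on $V$.

\subsection{Failure of ergodicity}
\begin{theorem}
\label{thm:tori}
[\textbf{Non-ergodicity for every chain length}]. Let $V$ satisfy (A.1), and fix $m\geq1$, $\alpha\geq1$ and $\delta\in(0,1)$. There exists $\eps_0>0$ such that, whenever (A.2) and (A.3) hold with $\eps\leq\eps_0$, system \eqref{eq:NHC} has a compact invariant set $\mathcal K$ with
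\[
1-\delta\leq\mu(\mathcal K)<1 .
\]
This set is a disjoint union of $C^1$-embedded invariant tori of dimension $n+m$, each carrying a quasi-periodic flow with Diophantine frequencies. In particular, the chain is not ergodic.
\end{theorem}
The proof is given in the Appendix.

\begin{remark}
The global conditions on $V$ are used only to compare $\mu$ with $\mu_0$. Near any non-degenerate local minimum satisfying (A.1), the same proof gives a compact invariant set of positive Lebesgue measure, which already excludes ergodicity.
\end{remark}

\subsection{Time averages on the tori}
For $r\in\Delta$, let $\mu^r$ be the law of $(q,p)$ under $\mu_0$, conditioned on the energy fractions being $r$. Under $\mu^r$, the phases are uniform, and $I_0$ is independent of them with density $I_0^{n-1}e^{-I_0}/(n-1)!$.

\begin{theorem}
\label{thm:sampling}
[\textbf{Sampling error}]. There is an absolute constant $\varrho\in(0,1)$ with the following property. In Theorem \ref{thm:tori}, $\eps_0$ and $\mathcal K$ can be chosen so that every trajectory in $\mathcal K$ satisfies:
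\begin{enumerate}[label=\textit{(\roman*)}]
\item $|r(t)-r(0)|\leq\delta$ for all $t\in\R$;
\item for every function $F$ of the scaled variables $(q,p)$ with $|F|\leq1$ and Lipschitz constant at most $1$,
\[
\Big|\lim_{t\to\infty}\frac1t\int_0^tF(q(s),p(s))\,ds-\int F\,d\mu^{r(0)}\Big|\leq2\varrho^{\lfloor m/3\rfloor}+\delta .
\]
\end{enumerate}
\end{theorem}
This theorem is also proved in the Appendix, with no attempt to optimize $\varrho$.

\begin{remark}
For $n=1$, $\mu^r$ is the canonical measure of the harmonic oscillator. A long chain can therefore produce nearly correct histograms along a quasi-periodic trajectory, so such histograms do not establish ergodicity. For $n\geq2$, the fractions $r$ are uniform on $\Delta$ under $\mu_0$, and statement \textit{(i)} gives a sampling error that does not decrease with $m$.
\end{remark}

\section{Examples}
\subsection{The harmonic oscillator}
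Take $n=1$, $M=T=1$ and $V=q^2/2$, the test problem of \cite{MKT}, with masses $Q_j=Q^j$. Then (A.1)--(A.3) hold with $\eps=Q^{-1/2}$ and $\alpha=1$. For each $m$, the chain is non-ergodic for all large $Q$, and the Gibbs measure of the tori tends to one as $Q\to\infty$. The tori are compact hypersurfaces in $\R^{m+2}$, so each encloses an invariant open region. Consequently, the flow has no dense trajectory.

\subsection{A thermostatted Fermi--Pasta--Ulam lattice}
Take $n$ unit masses with fixed ends $q_0=q_{n+1}=0$, and
\[
V=\sum_{i=0}^nv(q_{i+1}-q_i),\qquad v(u)=\tfrac12u^2+\tfrac a3u^3+\tfrac b4u^4,\qquad 2a^2<9b .
\]
With $\zeta=\exp(\mathrm i\pi/(2n+2))$, the linearized frequencies are $\zeta^k+\zeta^{-k}=\zeta^k-\zeta^{2n+2-k}$ for $1\leq k\leq n$. If $n+1$ is a power of two, then $\zeta$ has degree $2n+2$ over the rationals, so (A.1) holds. Under (A.2) and (A.3) with $\eps\leq\eps_0$, each mode then keeps its initial share of the energy to within $\delta$ for all times, with Gibbs probability at least $1-\delta$.

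\section{Conclusion}
We have treated each link of a Nos\'e--Hoover chain as a weak damping of a conservative oscillator generated by the preceding links. For widely separated masses, this shows that chains of any length are non-ergodic, with quasi-periodic motion on most of the phase space. In this regime, lengthening the chain improves the distribution of the total energy, but it does not exchange energy among the modes.

The choice recommended in \cite{MKT} has $Q_2=\dots=Q_m=Q_1/n$. For $m\geq2$, it lies outside assumption (A.2), and its ergodicity remains open.

\appendix
\section{Proofs of the main results}
We first prove Proposition \ref{prop:indep}. We then bring system \eqref{eq:sys} to an integrable form up to any power of $\eps$, and remove the remainder by a reversible KAM argument. Combining averaging with KAM theory in this way goes back to Arnold \cite{Arnold}; see \cite{HLY} for Hamiltonian systems with many time scales.

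\subsection{Independence of the mean frequencies}
We write $f\in\mathcal Z$ if $f$ is smooth for large $E$ and has an asymptotic expansion
\[
f(E)\sim\sum_{k\in\Z,\ k\geq k_0}E^{-k}P_k(\log E),\qquad E\to\infty,
\]
with polynomials $P_k$, that can be differentiated termwise any number of times. The class $\mathcal H$ is defined in the same way with $k\in\Z+\frac12$. Both classes are closed under differentiation and contain the functions that decay exponentially with all derivatives. A product of two elements of $\mathcal H$ lies in $\mathcal Z$. If $u\in\mathcal Z$ and $u(E)=E+O(\log E)$, then Taylor's formula and successive substitution show that $u^{-1}$ has the same two properties, and that composition with $u$ preserves both classes.

For $f$ locally integrable on $[0,\infty)$, the Abel transform is
\[
\mathcal Af(E)=\int_0^E\frac{f(w)\,dw}{\sqrt{E-w}},\qquad\text{and}\qquad \mathcal A\mathcal Af(E)=\pi\int_0^Ef(w)\,dw .
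\]
The following fact is classical (cf.\ \cite{Wong}).
\begin{lemma}
\label{lem:abel}
If $f\in\mathcal Z$ is locally integrable, then $\mathcal Af\in\mathcal H$.
\end{lemma}
\begin{proof}
Split the integral at $E/2$. If $f=O(w^{-K-2})$ at infinity, expanding the kernel in $w/E$ shows that $\mathcal Af$ is a combination of the powers $E^{-i-1/2}$, $0\leq i<K$, up to $O(E^{-K-1/2})$. It thus suffices to consider $f=w^{-k}\log^lw$ on $[1,\infty)$. On $[E/2,E]$, the substitution $w=Es$ gives $E^{1/2-k}$ times a polynomial in $\log E$. On $[1,E/2]$, we integrate the binomial series termwise. The upper limit gives a term of the same form, and the lower limit gives a convergent series in the powers $E^{-i-1/2}$.

For the derivatives, note that a compactly supported part of $f$ contributes a convergent series. If $f$ is smooth and vanishes near $0$, then $E(\mathcal Af)'=\mathcal A(wf'+f/2)$, so all derivatives have expansions too.
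\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:indep}]
For a given $j$, let $\sigma_-(w)<\sigma_+(w)$ solve $W_j=w$, and put $E_\pm=h_{j-1}(e^{\sigma_\pm})$. Using $w=W_j(\sigma)$ as integration variable, we obtain
\begin{equation}
\label{eq:abel}
I_j=\frac{\mathcal A(\sigma_+-\sigma_-)}{\pi\sqrt2},\qquad I_j'\,\Pi_j\Phi=\frac{\mathcal A(F')}{\pi\sqrt2},\qquad F(w)=\int_{\sigma_-(w)}^{\sigma_+(w)}\Phi(h_{j-1}(e^\sigma))\,d\sigma .
\end{equation}
Set $n_1=n$, and $n_j=1$ for $j\geq2$. Then $W_j+n_j\sigma$ is an analytic function of $e^\sigma$ near $e^\sigma=0$. Hence $\sigma_-+w/n_j-\mathrm{const}$ and $E_-$ decay exponentially in $w$, with all derivatives.

We first claim that $I_j\in\mathcal H$ and that $I_j/E^{3/2}$ has a positive limit, for all $j\geq1$. By induction, or because $I_0(E)=E$, the function $\log I_{j-1}$ lies in $\mathcal Z$ and is $O(\log E)$. Since
\begin{equation}
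\label{eq:wE}
w=E_+-n_j\log I_{j-1}(E_+)+\mathrm{const},
\end{equation}
both $E_+=w+O(\log w)$ and $\sigma_+=O(\log w)$ lie in $\mathcal Z$. Thus $\sigma_+-\sigma_-$ lies in $\mathcal Z$ and is asymptotic to $w/n_j$. The claim follows from \eqref{eq:abel} and Lemma \ref{lem:abel}. In particular, each $\lambda_j$ is bounded.

Now let $c_0+\sum c_j\Omega_j\equiv0$. Define $\Phi_0=c_0$ and $\Phi_j=c_j\lambda_j+\Pi_j\Phi_{j-1}$, so that $\Phi_m\equiv0$. Each $\Phi_j$ is bounded. It is also analytic on $[0,\infty)$, because the minimum of $W_j$ is non-degenerate. We show that, for $j\geq1$,
\begin{equation}
\label{eq:down}
I_j'\Phi_j\in\mathcal Z\quad\Longrightarrow\quad\Phi_{j-1}(0)=0\ \text{ and, if $j\geq2$, }\ I_{j-1}'\Phi_{j-1}\in\mathcal Z .
\end{equation}
Take $\Phi=\Phi_{j-1}$ in \eqref{eq:abel}. Then $\mathcal A(F')=\pi\sqrt2\,(I_j'\Phi_j-c_j)\in\mathcal Z$, and a second application of $\mathcal A$ gives $F\in\mathcal H$. On the other hand, $F=\Phi_{j-1}(0)\,w/n_j+O(\log w)$. No element of $\mathcal H$ is asymptotic to a nonzero multiple of $w$, so $\Phi_{j-1}(0)=0$.

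The lower limit now contributes an exponentially decaying term to $F'$, and hence $\Phi_{j-1}(E_+)\sigma_+'\in\mathcal H$. For $j\geq2$, Eq.~\eqref{eq:wE} gives $\sigma_+'=I_{j-1}'/(I_{j-1}-I_{j-1}')$, evaluated at $E_+$. We change the variable from $w$ to $E_+$ and multiply by $I_{j-1}-I_{j-1}'\in\mathcal H$. This proves \eqref{eq:down}.

Starting from $\Phi_m\equiv0$, we conclude that $\Phi_j(0)=0$ for all $j$. Thus $c_0=0$. If $c_0=\dots=c_{j-1}=0$, then $\Phi_j=c_j\lambda_j$, and $\lambda_j(0)>0$ forces $c_j=0$.
\end{proof}

\subsection{Normal form}
In this subsection, functions are real-analytic. Unless stated otherwise, estimates hold on a complex neighborhood of a compact set, and neither the neighborhood nor the constants depend on $\eps$, $\omega_j$ or $T$. We shrink the neighborhood finitely many times in order to use Cauchy estimates. In all our coordinates, $S$ changes the signs of the angles and of the variables $x_j$, and fixes the other variables.

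Suppose that each coordinate $z_i$ is given a weight $w_i\in(0,\eps]$. Let $\mathfrak a$ be the class of vector fields with
\[
X_i=O(w_i),\qquad\partial_kX_i=O(w_k)\qquad\text{for all }i,k .
\]
For $X,Y\in\mathfrak a$, the product $X_k\partial_kY_i$ is $O(\eps w_i)$, and its derivative $\partial_lX_k\,\partial_kY_i+X_k\,\partial_k\partial_lY_i$ is $O(\eps w_l)$. Hence the bracket $[X,Y]=DY\,X-DX\,Y$ satisfies
\begin{equation}
\label{eq:bracket}
[\mathfrak a,\mathfrak a]\subset\eps\,\mathfrak a .
\end{equation}

\begin{lemma}
\label{lem:avg}
Let $P\in\mathfrak a$ be reversible, and assume one of the following:
\begin{enumerate}[nolistsep,label=\textit{(\alph*)}]
\item $X^0=\lambda(I)\partial_\theta$, where $\theta\in\T$, $\lambda>0$, and $\theta$ and $I$ have weight $\eps$;
\item $X^0=\nu\cdot\partial_\theta$, where $\theta\in\T^n$, (A.1) holds, and $P$ is a trigonometric polynomial in $\theta$ of bounded degree.
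\end{enumerate}
For every $N$, there is a change of variables, $O(\eps)$-close to the identity and commuting with $S$, that transforms $X^0+P$ into $X^0+\langle P\rangle+Z+O(\eps^N)$. Here $Z\in\eps\,\mathfrak a$ is reversible and independent of $\theta$. If $P=O(\eta)$ with $\eta\leq\eps$, then $Z=\frac12\langle[G,P]\rangle+O(\eta^3)$, where $G$ is the zero-mean solution of $[X^0,G]=P-\langle P\rangle$.
\end{lemma}
\begin{proof}
In case (a), the equation for $G$ reads $\lambda\,\partial_\theta G_i=P_i-\langle P_i\rangle$, with the additional term $\lambda'G_I$ on the right for the $\theta$-component. In case (b), it involves finitely many nonzero divisors $k\cdot\nu$. In both cases, the zero-mean solution is unique, lies in $\mathfrak a$ and is invariant under $S$.

Pull back by the time-one map of $G$, and truncate the Lie series with error $O(\eps^N)$. The result is $X^0+\langle P\rangle+\frac12[G,P+\langle P\rangle]$ plus higher brackets. By \eqref{eq:bracket}, all brackets lie in $\eps\,\mathfrak a$. The same step replaces a non-averaged term in $\eps^k\mathfrak a$ by its average and a term in $\eps^{k+1}\mathfrak a$, so finitely many steps suffice. The last statement follows from $\langle[G,\langle P\rangle]\rangle=0$.
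\end{proof}

\begin{proposition}
\label{prop:nf}
Assume (A.1)--(A.3), and let $B\subset\Delta\times(0,\infty)$ be compact. There is $c=c(m,\alpha)$ such that, for every $N$ and all small $\eps$, there exists a map $\mathcal T$ on the complex $\eps^c$-neighborhood of $\T^d\times B$, injective on real points, with the following properties.
\begin{enumerate}[label=\textit{(\roman*)}]
\item On this neighborhood, $|D\mathcal T|\leq\eps^{-c}$, and system \eqref{eq:sys} pulls back to
\begin{equation}
\label{eq:nf}
\dot\vartheta=\Omega(y)+f(\vartheta,y),\qquad\dot y=g(\vartheta,y),
\end{equation}
with $f$ even in $\vartheta$, $g$ odd in $\vartheta$, and $|f|,|g|\leq\eps^N$.
\item On a fixed neighborhood of $B$, the components of $\Omega$ are
\[
\nu_i+\omega_1^2\big(a_i+O(\eps)\big),\qquad\omega_j\big(\Omega_j+O(\eps)\big),\qquad\text{with}\quad a_i=\frac{nr_i-\bar\kappa}{8\nu_i},
\]
where $\bar\kappa=\kappa_1(E_1)$ if $m=1$, and $\bar\kappa=1$ otherwise.
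\item The pullback of $\mu_0$ has the density \eqref{eq:dens} with $\ell=m$, multiplied by $1+O(\eps)$.
\item At real points, $\mathcal T(\vartheta,y)=\mathcal T_0(\hat\vartheta,y)+O(\eps)$, where, for each $y$, the map $\vartheta\mapsto\hat\vartheta$ preserves the Haar measure of $\T^d$.
\end{enumerate}
\end{proposition}
\begin{proof}
We discard terms of order $\eps^{N'}$, with $N'$ large, and account for them at the end. In particular, we replace $U$ by a Taylor polynomial. By (A.3), $U=O(\omega_1^3)$.

\emph{Inductive statement.} At stage $\ell=0,\dots,m$, the variables are the angles $\varphi,\theta_1,\dots,\theta_\ell$ and the slow variables $(r,I_\ell,x_{\ell+1},\dots,x_m)\in D_\ell$. The set $D_\ell$ is the product of a compact subset of $\Delta$, a compact interval in $(0,\infty)$ and a cube centered at $x=0$. We choose these sets backwards: $D_m$ is a neighborhood of $B$, and the interior of $D_{\ell-1}$ contains the image of $\T\times D_\ell$ under the $\ell$th action-angle map.

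We claim that, at stage $\ell$, the field can be made reversible, independent of all angles, and of the form
\begin{equation}
\label{eq:stage}
\begin{aligned}
\dot\varphi&=\nu+\omega_1^2(a^\ell+O(\eps)),\qquad \dot\theta_j=\omega_j(\Pi_\ell\cdots\Pi_{j+1}\lambda_j+O(\eps)),\quad j\leq\ell,\\
\dot r&=R_r,\qquad\dot I_\ell=-\omega_{\ell+1}x_{\ell+1}I_\ell+R_I,\\
\dot x_{\ell+1}&=\omega_{\ell+1}W_{\ell+1}'(\log I_\ell)-\omega_{\ell+2}x_{\ell+2}x_{\ell+1}+R_{\ell+1},\\
\dot x_j&=\omega_j(x_{j-1}^2-1)-\omega_{j+1}x_{j+1}x_j+R_j,\quad j\geq\ell+2 .
\end{aligned}
\end{equation}
Here $a_i^0=(r_iI_0-x_1^2)/(8\nu_i)$, and $a^\ell$ is the $\theta_\ell$-average of $a^{\ell-1}$. With $R$ standing for any of the errors, we require
\begin{gather}
R_j=O(\eps\omega_j),\qquad\partial_{x_j}R=O(\eps\omega_j)\qquad(j>\ell),\label{eq:err1}\\
R_r,\ R_I=O(\eps\omega_{\ell+1}).\label{eq:err2}
\end{gather}
The derivative bounds in \eqref{eq:err1} are needed because an error made at an early stage may exceed the frequency of a later one.

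\emph{The new angle and the slow variables.} For $\ell\geq1$, take the system of stage $\ell-1$, substitute $(\log I_{\ell-1},x_\ell)\mapsto(\theta_\ell,I_\ell)$, and consider the closed subsystem for $z=(\theta_\ell,r,I_\ell,x_{\ell+1},\dots,x_m)$. For $\ell=0$, take system \eqref{eq:sys} with $\varphi$ in place of $\theta_\ell$. Give $\theta_\ell$, $r$ and $I_\ell$ the weight $\eps$, and give $x_j$ the weight $\omega_j/\omega_\ell$. After division by $\omega_\ell$, the field is $X^0+P$ as in Lemma \ref{lem:avg}. Indeed, the explicit terms of $P$ lie in $\mathfrak a$ by inspection, and the old errors do so by \eqref{eq:err1} and \eqref{eq:err2} at stage $\ell-1$.

Apply the lemma. By \eqref{eq:mel}, the explicit terms average to those of the slow equations in \eqref{eq:stage}. The new errors consist of $\omega_\ell Z$ and the averages of the old errors or, for $\ell=0$, of the terms containing $U$. All of these satisfy \eqref{eq:err1}. The new field is reversible and independent of the angle, so $R_r$ and $R_I$ are odd in $(x_{\ell+1},\dots,x_m)$ and vanish at $x=0$. Integrating \eqref{eq:err1} along a segment from $x=0$ gives \eqref{eq:err2}. For $\ell=m$, the same argument gives $R_r=R_I=0$.

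\emph{The modal frequencies.} At stage $0$, we have $P=O(\omega_1)$. In the variables $(\varphi_i,e_i,x_1)$, the leading terms of $P$ and $G$ are
\begin{align*}
P&=\omega_1\Big(-\frac{x_1}2\sin2\varphi_i,\ \ -x_1e_i(1-\cos2\varphi_i),\ \ \sum_ke_k(1-\cos2\varphi_k)-n\Big)+O(\eps\omega_1),\\
G&=\omega_1\Big(\frac{x_1\cos2\varphi_i}{4\nu_i},\ \ \frac{x_1e_i\sin2\varphi_i}{2\nu_i},\ \ -\sum_k\frac{e_k\sin2\varphi_k}{2\nu_k}\Big)+O(\omega_1^3).
\end{align*}
The $\varphi_i$-components of $DP\,G$ and of $-DG\,P$ both have the average $\omega_1^2(e_i-x_1^2)/(8\nu_i)+O(\eps\omega_1^2)$. The $\varphi_i$-component of $\langle P\rangle$ is $O(\omega_1^3)$. Lemma \ref{lem:avg} with $\eta=\omega_1$ thus gives the stated $a^0$.

\emph{The old angles.} Let $\ell\geq1$. After the change of $z$, an old angle $\theta_j$ obeys $\dot\theta_j=F(z)$, where $F/\omega_j$ equals its leading term at stage $\ell-1$ up to $O(\eps)$. The field for $z$ is $\omega_\ell(\lambda_\ell\partial_{\theta_\ell}+O(\eps))$. Subtract from $\theta_j$ the zero-mean solution $\psi(z)$ of
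\[
\omega_\ell\lambda_\ell\,\partial_{\theta_\ell}\psi=F-\langle F\rangle .
\]
This replaces $F$ by $\langle F\rangle+O(\eps\omega_j)$. Each repetition reduces the angle-dependent part by a factor $O(\eps)$, so finitely many make it $O(\eps^{N'})$. The same applies to $\dot\varphi-\nu$, with $\omega_1^2$ in place of $\omega_j$. These shifts are odd under $S$ and have size $O(1/\omega_\ell)=O(\eps^{-\alpha m})$. This completes the induction, and \textit{(ii)} follows from \eqref{eq:bal}.

\emph{The composed map.} The map $\mathcal T$ is a composition of fixed action-angle maps, near-identity maps and $m$ shears of the old angles. Each shear and its inverse have derivative $O(\eps^{-\alpha m})$. With $c=\alpha m^2+1$, the composition is therefore holomorphic on the $\eps^c$-neighborhood, and all discarded terms become $O(\eps^{N'-c})$. Every map commutes with $S$, so taking $N'>N+c$ gives \textit{(i)}.

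The shears have Jacobian one and preserve angle-independent densities, while the near-identity maps change the densities by factors $1+O(\eps)$. This gives \textit{(iii)}. Finally, let $\hat\theta_\ell$ be the value of $\theta_\ell$ in the coordinates of stage $\ell$, with $\theta_0=\varphi$. Then $\hat\theta_\ell-\theta_\ell$ depends only on $\theta_{\ell+1},\dots,\theta_m$ and $y$, so $\vartheta\mapsto\hat\vartheta$ preserves the Haar measure. Up to $O(\eps)$, the slow variables of stage $\ell-1$ are obtained from $\hat\theta_\ell$ and those of stage $\ell$ by the action-angle map. This gives \textit{(iv)}.
\end{proof}

\subsection{Persistence of the tori}
The next result belongs to the reversible KAM theory of Moser and Sevryuk \cite{Moser,BHS}. We include the classical iteration because we need a threshold that is polynomial in both the Diophantine constant and the width of analyticity.

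\begin{proposition}
\label{prop:kam}
Fix $d,n,s,\tau\geq1$ and a compact set $B\subset\R^n$. There exists $b$ such that the following holds for all small $\gamma>0$. Let system \eqref{eq:nf} be real-analytic on the complex $\gamma$-neighborhood of $\T^d\times B$, with $f$ even and $g$ odd in $\vartheta$, $|\Omega|,|D\Omega|\leq1/\gamma$ and $|f|,|g|\leq\gamma^b$. Then there are a map $\tilde\Omega:\R^n\to\R^d$ and a diffeomorphism $\Psi$ of $\T^d\times\R^n$ with
\[
\|\tilde\Omega\|_{C^{s+1}}<\gamma,\qquad\|\Psi-\mathrm{id}\|_{C^1}<\gamma,
\]
such that, writing $\Omega^\infty=\Omega+\tilde\Omega$, the curve $\Psi(\vartheta+t\Omega^\infty(y),y)$ solves \eqref{eq:nf} for every $\vartheta$ and every $y$ in
\[
\mathcal C=\{y\in B:\ |k\cdot\Omega^\infty(y)|\geq\gamma|k|^{-\tau}\text{ for all }k\in\Z^d\setminus\{0\}\}.
\]
\end{proposition}
\begin{proof}
Put $\gamma_j=\gamma^{(3/2)^j}$, $K_j=\gamma_j^{-2}$ and $a=2\tau+5$. Starting from $\Omega^0=\Omega$ and $\mathcal C_{-1}=B$, define
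\begin{align*}
\mathcal C_j&=\{y\in\mathcal C_{j-1}:\ |k\cdot\Omega^j(y)|\geq\tfrac12\gamma|k|^{-\tau}\text{ for }0<|k|\leq K_j\},\\
\mathcal D_j&=\{|\mathrm{Im}\,\vartheta|<\gamma_j,\ \mathrm{dist}(y,\mathcal C_j)<\gamma_j^a\}.
\end{align*}
Suppose that the field on $\mathcal D_j$ is $(\Omega^j+f_j,g_j)$, with the same parities, $|D\Omega^j|\leq2/\gamma$ and $|f_j|,|g_j|\leq\gamma_j^b$. By the choice of $a$, we have $|k\cdot\Omega^j|\geq\frac14\gamma|k|^{-\tau}$ throughout $\mathcal D_j$ for $0<|k|\leq K_j$.

Let a bar denote Fourier truncation at order $K_j$. Since $g_j$ is odd, it has zero mean, and we can solve
\[
\partial_\vartheta v\,\Omega^j=\bar g_j,\qquad\partial_\vartheta u\,\Omega^j=\bar f_j-\langle f_j\rangle+D\Omega^j\,v
\]
with zero means. The function $v$ is even and $u$ is odd. Below, $C$ denotes exponents that do not depend on $b$ or $j$. On the domain with half the widths of $\mathcal D_j$, the functions $u,v,\langle f_j\rangle$ and their derivatives up to order $s+1$ are bounded by $\gamma_j^{b-C}$. For large $b$, the map $\Psi_j=\mathrm{id}+(u,v)$ thus sends $\mathcal D_{j+1}$ into that domain, and it commutes with $S$.

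With $\Omega^{j+1}=\Omega^j+\langle f_j\rangle$, the new error is $(D\Psi_j)^{-1}$ applied to
\[
\begin{pmatrix}\Omega^j(y+v)-\Omega^j-D\Omega^jv+f_j\circ\Psi_j-\bar f_j-\partial_\vartheta u\,\langle f_j\rangle\\ g_j\circ\Psi_j-\bar g_j-\partial_\vartheta v\,\langle f_j\rangle\end{pmatrix}.
\]
This consists of quadratic terms and Fourier tails, and is bounded by $\gamma_j^{2b-C}+\gamma_j^{b-C}e^{-1/(4\gamma_j)}$. For $b$ large and then $\gamma$ small, the new error is at most $\gamma_j^{3b/2}=\gamma_{j+1}^b$. The increments of $D\Omega^j$ have sum less than one, so the induction continues.

Choose cutoffs $\chi_j:\R^n\to[0,1]$ that equal $1$ within distance $\gamma_j^a/4$ of $\mathcal C_j$, vanish beyond distance $\gamma_j^a/3$, and have $C^{s+1}$-norm at most $\gamma_j^{-C}$. On real points, replace $\Psi_j$ by $\mathrm{id}+\chi_j(u,v)$, which does not change it on $\mathcal D_{j+1}$. For large $b$, the series $\tilde\Omega=\sum\chi_j\langle f_j\rangle$ converges in $C^{s+1}$. The $C^2$-norms of $\Psi_j-\mathrm{id}$ are summable, so $\Psi=\lim\Psi_0\circ\dots\circ\Psi_j$ exists in $C^1$. Both limits obey the stated bounds.

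If $y\in\mathcal C\cap\mathcal C_{j-1}$, then $|\Omega^\infty(y)-\Omega^j(y)|\leq2\gamma_j^b$, and hence $y\in\mathcal C_j$. Thus $\mathcal C\subset\bigcap_j\mathcal C_j$, and the conjugacy relations pass to the limit on $\T^d\times\mathcal C$.
\end{proof}

We also use the standard sublevel estimate, obtained from Pyartli's lemma and Fubini's theorem \cite{Pyartli,Russmann}. Suppose that $\|u\|_{C^{s+1}}\leq C_0$ on a fixed neighborhood of a compact set $B$, and that $\max_{|\beta|\leq s}|\partial^\beta u|\geq c_0>0$ at every point of $B$. Then, for all $\eta>0$,
\begin{equation}
\label{eq:pyartli}
\mathrm{Leb}\{y\in B:|u(y)|\leq\eta\}\leq C_1\eta^{1/s},
\end{equation}
where $C_1$ depends only on $B$, its neighborhood, $s$, $c_0$ and $C_0$.

\subsection{Proof of the main theorems}
\begin{proof}[Proof of Theorem \ref{thm:tori}]
Choose a compact $B$ with $\mu_0(\mathcal T_0(\T^d\times B))>1-\delta/2$, and put
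\[
\Lambda(y)=(1,a_1,\dots,a_n,\Omega_1,\dots,\Omega_m).
\]
Let $\Sigma$ be the set of unit vectors $K=(K_0,K',K'')\in\R\times\R^n\times\R^m$ with $\nu\cdot K'=0$. We claim that $K\cdot\Lambda\not\equiv0$ for $K\in\Sigma$. Otherwise, varying $r$ in $\Delta$ shows that $K_i'/\nu_i$ does not depend on $i$. Together with $\nu\cdot K'=0$, this gives $K'=0$. Proposition \ref{prop:indep} then gives $K=0$, a contradiction. By analyticity and compactness, there are $s\geq1$ and $c_0>0$ with
\begin{equation}
\label{eq:nondeg}
\max_{|\beta|\leq s}|\partial^\beta(K\cdot\Lambda)(y)|\geq2c_0\qquad\text{for all }K\in\Sigma,\ y\in B .
\end{equation}

Set $\tau=sd$ and $\gamma=\eps^{c+2\alpha m+1}$. Since $c$ does not depend on $N$, we can apply Proposition \ref{prop:nf} with $\eps^N\leq\gamma^b$, and then Proposition \ref{prop:kam}. To a nonzero $k=(k',k'')\in\Z^n\times\Z^m$, associate
\[
K=(k'\cdot\nu,\ \omega_1^2k',\ \omega_1k_1'',\dots,\omega_mk_m'').
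\]
By (A.2), $|K|\geq\eps^{2\alpha m}|k|$. Since $\nu\cdot K'=\omega_1^2K_0$, the vector $K/|K|$ is $O(\eps^2)$-close to $\Sigma$. Statement \textit{(ii)} of Proposition \ref{prop:nf} and the bound on $\tilde\Omega$ give
\[
k\cdot\Omega^\infty=K\cdot\Lambda+O(\eps|K|)\quad\text{in }C^{s+1},
\]
uniformly in $k$. By \eqref{eq:nondeg}, estimate \eqref{eq:pyartli} applies to $k\cdot\Omega^\infty/|K|$ for small $\eps$. Hence
\[
\mathrm{Leb}(B\setminus\mathcal C)\leq C_1\sum_{k\neq0}\big(\eps|k|^{-\tau-1}\big)^{1/s}=O(\eps^{1/s}).
\]

The set $\mathcal K=\mathcal T(\Psi(\T^d\times\mathcal C))$ is compact and is a disjoint union of tori of the required type. By Proposition \ref{prop:nf}\textit{(iii)} and the $C^1$-bound on $\Psi$, we have $\mu_0(\mathcal K)\geq1-\delta/2-o(1)$ as $\eps\to0$. By (A.3), the same holds for $\mu$. Finally, $\mu(\mathcal K)<1$, because $\mathcal K$ is compact and $\mu$ has a positive density.
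\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sampling}]
Consider the torus labeled by $y=(r,I_m)\in\mathcal C$. Since $\eps^{-c}\gamma\leq\eps$, Proposition \ref{prop:nf} gives $\mathcal T(\Psi(\vartheta,y))=\mathcal T_0(\hat\vartheta,y)+O(\eps)$. Thus $r(t)=r+O(\eps)$ for all $t$, which proves \textit{(i)}. The flow on the torus is uniquely ergodic, so the time average of $F$ equals the Haar average of $F\circ\mathcal T_0(\cdot,y)$ up to $O(\eps)$.

Under the Haar measure, the energies $E_m,E_{m-1},\dots,E_0$ defined by $\mathcal T_0$ form a Markov chain with kernels $\Pi_m,\dots,\Pi_1$, independent of $\varphi$. By \eqref{eq:dens}, the same is true under $\mu_0$, with a different initial law of $E_m$. It remains to show that this chain forgets its initial law. For $j\geq3$ and arbitrary $E_j$, we follow three steps.

First, \eqref{eq:bal} and $\kappa_{j-1}(E)\geq E/2$ show that $E_{j-1}$ has mean at most $2$. Hence $E_{j-1}\leq4$ with probability at least $1/2$.

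Second, regard $W_{j-1}$ as a function of $E=E_{j-2}$. Its derivative is $1-1/\kappa_{j-2}(E)$. By Proposition \ref{prop:well}, this is at least $1/2$ for $E\geq4$, and at most $-1/(4E)$ for $E\leq1/4$. Since $0\leq W_{j-1}\leq E_{j-1}$, the bound $E_{j-1}\leq4$ implies $E_{j-2}\in[E_*,12]$, where $E_*=e^{-16}/4$.

Third, let $L(E)$ be the length of the interval $\{W_{j-2}\leq E\}$. The orbit $H_{j-2}=E$ encloses an area of at most $2\sqrt{2E}\,L(E)$. Its period is this area divided by $\kappa_{j-2}$, and so is at most $4\sqrt{2E}\,L(E)/E$. The orbit crosses each interior value of $\sigma$ twice, with speed at most $\sqrt{2E}$. The density of $\sigma$ is therefore at least $1/(4L(E))$ on the interval. As $L$ is concave and $L(0)=0$, we have $L(E)\leq12L(E_*)/E_*$ for $E\in[E_*,12]$. For such $E$, the law of $\sigma$ dominates $E_*/48$ times the uniform law on $\{W_{j-2}\leq E_*\}$.

Altogether, the law of $E_{j-3}$ given $E_j$ dominates $E_*/96$ times a probability measure that does not depend on $E_j$. By Doeblin's argument, each block of three steps contracts the total variation distance by the factor $\varrho=1-E_*/96$. The law of $E_0=I_0$ is thus within $\varrho^{\lfloor m/3\rfloor}$ of its law under $\mu_0$. Hence the time average of $F$ differs from $\int F\,d\mu^r$ by at most $2\varrho^{\lfloor m/3\rfloor}+O(\eps)$. Replacing $r$ by $r(0)$ costs another $O(\eps)$, which proves \textit{(ii)}.
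\end{proof}

\end{document}
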